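\documentclass[a4paper,12pt]{article}

\usepackage[intlimits]{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{cite}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pr}{\partial}
\newcommand{\dom}{\Omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{dfn}{Definition}

\title{A short proof of uniqueness in the inverse boundary value problem for the porous medium equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of C\^arstea, Ghosh, and Nakamura: in dimension 3 or higher, the Dirichlet-to-Neumann map of $\epsilon\pr_tu-\nabla\cdot(\gamma\nabla u^m)=0$, $m>1$, restricted to data below any fixed bound, determines $\epsilon$ and $\gamma$. If the boundary value is switched on and then held fixed, the flux accumulated up to time $T$ approaches an affine function of $T$. The slope determines $\gamma$ and the intercept determines $\epsilon$. This is proved by inserting two test functions into the weak formulation. No Laplace transform, comparison principle, or $W^{2,p}$ estimate is needed.
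\end{abstract}

\section{Introduction}

We start with Calder\'on's problem \cite{Ca}, to which everything below will be reduced. Throughout, $\dom\subset\R^n$, $n\geq3$, is a bounded domain with smooth boundary, and all coefficients belong to $C^\infty(\overline\dom)$ and are strictly positive on $\overline\dom$. We call a function $V\in C^\infty(\overline\dom)$ \emph{$\gamma$-harmonic} if $\nabla\cdot(\gamma\nabla V)=0$ in $\dom$. Each $g\in C^\infty(\pr\dom)$ has a unique $\gamma$-harmonic extension $V$, and one sets $\Lambda_\gamma g=\gamma\pr_\nu V|_{\pr\dom}$, with $\nu$ the outward unit normal. By Green's formula,
\begin{equation}\label{green}
\la\Lambda_\gamma g,W|_{\pr\dom}\ra=\int_\dom\gamma\nabla V\cdot\nabla W\dd x,\qquad W\in C^\infty(\overline\dom).
\end{equation}
Calder\'on asked whether $\Lambda_\gamma$ determines $\gamma$. We will use the answer in the following form.

\begin{thm}[Sylvester and Uhlmann \cite{SU}]\label{thm-SU}
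\leavevmode
\begin{enumerate}
\item[(a)] If $\Lambda_{\gamma^{(i)}}=\Lambda_{\gamma^{(ii)}}$, then $\gamma^{(i)}=\gamma^{(ii)}$.
\item[(b)] If $f\in C(\overline\dom)$ and $\int_\dom fHW\dd x=0$ for all $\gamma$-harmonic $H$ and $W$, then $f=0$.
\end{enumerate}
\end{thm}

Part (b) is the usual density consequence of the complex geometrical optics solutions of \cite{SU}.\footnote{For large $\zeta\in\mathbb{C}^n$ with $\zeta\cdot\zeta=0$ there are $\gamma$-harmonic functions $\gamma^{-1/2}e^{\zeta\cdot x}(1+r_\zeta)$ with $\|r_\zeta\|_{L^2(\dom)}\leq C/|\zeta|$. Given $\xi\in\R^n$, use two of them with $\zeta_1+\zeta_2=i\xi$ and let $|\zeta_1|,|\zeta_2|\to\infty$. This gives $\int_\dom\gamma^{-1}fe^{i\xi\cdot x}\dd x=0$.} By bilinearity, it is enough to check its hypothesis for real $H$ and $W$. From now on all functions are real valued.

Our concern is the corresponding question for the inhomogeneous \emph{porous medium equation} (PME)
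\begin{equation}\label{eq}
\left\{\begin{array}{l}\epsilon(x)\pr_t u-\nabla\cdot(\gamma(x)\nabla u^m)=0\quad\text{in }Q_\infty,\\[5pt] u|_{t=0}=0,\quad u|_{S_\infty}=\phi,\quad u\geq0,\end{array}\right.
\end{equation}
where $m>1$, $Q_T=(0,T)\times\dom$, and $S_T=(0,T)\times\pr\dom$. In the standard interpretation (see \cite{V}), $u$ is the density of a gas filtering into an initially empty medium. The porosity $\epsilon$ measures how much gas the medium can store, and $\gamma$ measures how easily it lets gas through.

We use the notions of solution and of Neumann data from \cite{CGN}. Let $H^1_t(Q_T)$ be the closure in $H^1(Q_T)$ of the smooth functions on $\overline{Q_T}$ that vanish near $t=T$. Let $H^1_\diamond(Q_T)$ be the closure of those that also vanish near $S_T$.

\begin{dfn}\label{def-sol}
A function $u\geq0$ on $Q_\infty$ is a weak solution of \eqref{eq} if, for every finite $T$, we have $u\in L^\infty(Q_T)$, $u^m\in L^2((0,T);H^1(\dom))$, the trace of $u^m$ on $S_T$ is $\phi^m$, and
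\begin{equation}\label{weak}
\int_{Q_T}\left(\gamma\nabla\varphi\cdot\nabla u^m-\epsilon\,\pr_t\varphi\,u\right)\dd t\dd x=0\quad\text{for all }\varphi\in H^1_\diamond(Q_T).
\end{equation}
\end{dfn}

The Dirichlet-to-Neumann map $\Lambda^{PM}_{\epsilon,\gamma}$ sends $\phi$ to the flux $\gamma\pr_\nu u^m|_{S_\infty}$, understood on each finite time interval as
\begin{equation}\label{DN}
\la\Lambda^{PM}_{\epsilon,\gamma}(\phi),\psi|_{S_T}\ra=\int_{Q_T}\left(\gamma\nabla\psi\cdot\nabla u^m-\epsilon\,\pr_t\psi\,u\right)\dd t\dd x,\quad\psi\in H^1_t(Q_T).
\end{equation}

The theorem we prove is the main result of C\^arstea, Ghosh, and Nakamura \cite{CGN}. In it, $\mathcal{H}^{1+\frac\beta2,2+\beta}$ denotes the usual parabolic H\"older space.

\begin{thm}\label{thm-inverse}
Let $M>0$ and $\beta\in(0,1)$. Suppose that two pairs of coefficients satisfy
\[
\Lambda^{PM}_{\epsilon^{(i)},\gamma^{(i)}}(\phi)=\Lambda^{PM}_{\epsilon^{(ii)},\gamma^{(ii)}}(\phi)
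\]
for every $\phi\in C(\overline{S_\infty})\cap\mathcal{H}^{1+\frac\beta2,2+\beta}(S_\infty)$ with $0\leq\phi\leq M$ and $\phi|_{t=0}=0$. Then $\gamma^{(i)}=\gamma^{(ii)}$ and $\epsilon^{(i)}=\epsilon^{(ii)}$.
\end{thm}

The statement presupposes that \eqref{eq} has a unique weak solution for such $\phi$, which is shown in \cite{CGN}. Our proof takes nothing from that construction. It applies to any weak solutions of the two equations whose Dirichlet and Neumann data agree, and it uses only Definition \ref{def-sol} and formula \eqref{DN}.

The idea is to raise the boundary value of $u^m$ from $0$ to $g$ and keep it there. In section \ref{forward}, one test function in \eqref{weak} shows that $u$ settles to the steady state $V^{1/m}$, where $V$ is the $\gamma$-harmonic extension of $g$. In section \ref{inverse}, one test function in \eqref{DN} shows that the flux accumulated up to time $T$, weighted by the boundary value of a $\gamma$-harmonic function $W$, is
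\[
(T+c)\la\Lambda_\gamma g,W|_{\pr\dom}\ra+\int_\dom\epsilon V^{\frac1m}W\dd x+o(1),\qquad T\to\infty,
\]
with a known constant $c$. The first term accounts for the gas that has flowed through the medium, and the second for the gas stored in it. Parts (a) and (b) of Theorem \ref{thm-SU} then give $\gamma$ and $\epsilon$.

The proof in \cite{CGN} also ends with both parts of Theorem \ref{thm-SU}. We keep from that paper the choice of boundary data and the linearization that closes the argument, and we replace everything in between. There, an energy estimate is used to define the Laplace transform of $u^m$, and H\"older's inequality gives a nonlinear elliptic inequality for the transform. The transform is then expanded in two stages, with remainders estimated in $W^{2,p}$. The second stage needs a comparison principle for the PME with a source term, which is obtained from the theory of nondegenerate quasilinear parabolic equations. Here the only estimate is Lemma \ref{lem}, and it rests on Poincar\'e's inequality.

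The two devices we use instead are classical in other settings. The test function in Lemma \ref{lem} is Oleinik's (see \cite{OKC} and \cite[Chapter 5]{V}). It normally serves to prove uniqueness of weak solutions, as it does in \cite{CGN}. Reading material constants from the asymptote of an accumulated flux is the \emph{time lag method} for one-dimensional membranes, which goes back to Daynes \cite{D} and was extended to nonlinear diffusion by Frisch \cite{F}. Recovering an elliptic Dirichlet-to-Neumann map by waiting for a steady state is also a known step; see, for example, \cite{KLS} and \cite{CLLOZ}.

Among related results, \cite{CGU} allows an absorption term and a finite time of observation, but requires arbitrarily large boundary data. Its proof uses an integral transform in time and the comparison principle, much as in \cite{CGN}. Integral transforms in time are also used for nonlocal versions of the PME in \cite{L} and \cite{LZ}. In \cite{CG}, certain doubly nonlinear equations are reduced to elliptic ones through solutions of the form $t^\alpha a(x)$. That route is closed for \eqref{eq}, where it would require $\alpha=1/(1-m)<0$.

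\section{The forward problem}\label{forward}

We need just one fact about solutions of \eqref{eq}: if the boundary value becomes stationary, the solution approaches the corresponding steady state.

Fix $\chi\in C^\infty(\R)$ with $0\leq\chi\leq1$, $\chi(t)=0$ for $t\leq0$, and $\chi(t)=1$ for $t\geq1$. We will use the boundary data
\begin{equation}\label{data}
\phi(t,x)=\chi(t)g(x)^{\frac1m},\qquad g\in C^\infty(\pr\dom),\quad 0<g<M^m.
\end{equation}
These are smooth with bounded derivatives, lie between $0$ and $M$, and vanish at $t=0$, so they are among the data allowed in Theorem \ref{thm-inverse}. Let $V$ be the $\gamma$-harmonic extension of $g$. The elliptic maximum principle gives $V\geq\min g>0$, and we put $u_\infty=V^{1/m}$.

\begin{lem}\label{lem}
If $u$ is a weak solution of \eqref{eq} with boundary data \eqref{data}, then $u-u_\infty\in L^2(Q_\infty)$.
\end{lem}

\begin{proof}
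Let $T>1$. Since $u^m$ and $\chi^mV$ have the same trace on $S_T$,
\begin{equation}\label{z}
z:=u^m-\chi^mV\in L^2((0,T);H^1_0(\dom)).
\end{equation}
Set
\[
\varphi(t,x)=\int_t^Tz(s,x)\dd s,\qquad Z=\varphi(0,\cdot)\in H^1_0(\dom).
\]
Approximating $z$ in $L^2((0,T);H^1_0(\dom))$ by functions in $C_0^\infty(Q_T)$ shows that $\varphi\in H^1_\diamond(Q_T)$, so $\varphi$ may be used in \eqref{weak}. We have $\int_\dom\gamma\nabla\varphi\cdot\nabla V\dd x=0$ for each $t$, because $V$ is $\gamma$-harmonic and $\varphi(t,\cdot)\in H^1_0(\dom)$. Together with $z=-\pr_t\varphi$, this gives
\[
\int_{Q_T}\gamma\nabla\varphi\cdot\nabla u^m\dd t\dd x
=-\int_{Q_T}\gamma\nabla\varphi\cdot\pr_t\nabla\varphi\dd t\dd x
=\frac12\int_\dom\gamma|\nabla Z|^2\dd x.
\]
Thus \eqref{weak} reads
\[
\int_{Q_T}\epsilon uz\dd t\dd x=-\frac12\int_\dom\gamma|\nabla Z|^2\dd x.
\]
As $u_\infty$ does not depend on time, $\int_{Q_T}\epsilon u_\infty z\dd t\dd x=\int_\dom\epsilon u_\infty Z\dd x$. We subtract this and apply the Cauchy--Schwarz and Poincar\'e inequalities:
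\begin{multline}\label{key}
\int_{Q_T}\epsilon(u-u_\infty)z\dd t\dd x
=-\int_\dom\epsilon u_\infty Z\dd x-\frac12\int_\dom\gamma|\nabla Z|^2\dd x\\[5pt]
\leq A\|\nabla Z\|_{L^2(\dom)}-B\|\nabla Z\|_{L^2(\dom)}^2\leq\frac{A^2}{4B},
\end{multline}
where $A,B>0$ are independent of $T$.

For $t\geq1$ we have $z=u^m-u_\infty^m$. Since $u\geq0$ and $m>1$, it follows that
\begin{align*}
(u-u_\infty)z&=u_\infty^{m-1}(u-u_\infty)^2+u\,(u-u_\infty)(u^{m-1}-u_\infty^{m-1})\\
&\geq u_\infty^{m-1}(u-u_\infty)^2
\end{align*}
for these times. Hence, by \eqref{key},
\[
\int_1^T\!\!\int_\dom\epsilon u_\infty^{m-1}(u-u_\infty)^2\dd x\dd t
\leq\frac{A^2}{4B}+\int_{Q_1}\epsilon\,|(u-u_\infty)z|\dd t\dd x.
\]
The right hand side is independent of $T$, and it is finite because $u\in L^\infty(Q_1)$. The weight $\epsilon u_\infty^{m-1}$ has a positive lower bound, so letting $T\to\infty$ proves the lemma.
\end{proof}

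\section{The inverse problem}\label{inverse}

We now prove Theorem \ref{thm-inverse}. Symbols without a superscript refer to either one of the two pairs of coefficients.

\subsection{The asymptote of the accumulated flux}

Let $g$, $\phi$, $V$, and $u$ be as in section \ref{forward}. Take any $w\in C^\infty(\pr\dom)$ and let $W$ be its $\gamma$-harmonic extension. For $T>1$, the cutoff $\eta_T(t)=1-\chi(t-T)$ equals $1$ for $t\leq T$ and vanishes for $t\geq T+1$. Define
\[
F(T)=\la\Lambda^{PM}_{\epsilon,\gamma}(\phi),\eta_Tw\ra,
\]
with the pairing taken on $S_{T+2}$. We compute $F(T)$ by putting $\psi=\eta_T(t)W(x)$ in \eqref{DN}. Since $W$ is $\gamma$-harmonic, \eqref{z} and \eqref{green} give, for almost every $t$,
\[
\int_\dom\gamma\nabla W\cdot\nabla u^m\dd x=\chi(t)^m\int_\dom\gamma\nabla W\cdot\nabla V\dd x=\chi(t)^m\la\Lambda_\gamma g,w\ra.
\]
Also, $\int_0^\infty\eta_T\chi^m\dd t=T+c$, where $c=\int_0^1(\chi^m-\chi)\dd t$. Therefore
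\[
F(T)=(T+c)\la\Lambda_\gamma g,w\ra+\int_T^{T+1}\chi'(t-T)\int_\dom\epsilon uW\dd x\dd t.
\]
Replacing $u$ by $u_\infty$ changes the last term by at most $C\|u-u_\infty\|_{L^2((T,T+1)\times\dom)}$, with $C$ independent of $T$. By Lemma \ref{lem}, this tends to zero. Since $\int_0^1\chi'\dd t=1$, we arrive at
\begin{equation}\label{asymptote}
F(T)=(T+c)\la\Lambda_\gamma g,w\ra+\int_\dom\epsilon V^{\frac1m}W\dd x+o(1),\qquad T\to\infty.
\end{equation}

\subsection{The slope and the determination of $\gamma$}

Neither $\phi$ nor $\eta_Tw$ depends on the coefficients, so the hypothesis of Theorem \ref{thm-inverse} gives $F^{(i)}(T)=F^{(ii)}(T)$ for all $T>1$. Dividing by $T$ and using \eqref{asymptote}, we get
\[
\la\Lambda_{\gamma^{(i)}}g,w\ra=\la\Lambda_{\gamma^{(ii)}}g,w\ra
\]
for all smooth $w$ and all smooth $g$ with $0<g<M^m$. Such $g$ span $C^\infty(\pr\dom)$, so $\Lambda_{\gamma^{(i)}}=\Lambda_{\gamma^{(ii)}}$. By Theorem \ref{thm-SU}(a), $\gamma^{(i)}=\gamma^{(ii)}=:\gamma$.

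\subsection{The intercept and the determination of $\epsilon$}

The extensions $V$ and $W$ are now the same for both pairs of coefficients. Subtracting the two versions of \eqref{asymptote} and letting $T\to\infty$ leaves
\begin{equation}\label{intercept}
\int_\dom\left(\epsilon^{(i)}-\epsilon^{(ii)}\right)V^{\frac1m}W\dd x=0
\end{equation}
for all $\gamma$-harmonic $V$ and $W$ with $0<V<M^m$ on $\overline\dom$. We finish as in \cite{CGN}. If $H$ is any $\gamma$-harmonic function, then $V=\frac12M^m+sH$ is allowed in \eqref{intercept} for small $|s|$. Differentiating at $s=0$, we obtain
\[
\int_\dom\left(\epsilon^{(i)}-\epsilon^{(ii)}\right)HW\dd x=0.
\]
By Theorem \ref{thm-SU}(b), $\epsilon^{(i)}=\epsilon^{(ii)}$. This proves Theorem \ref{thm-inverse}.\qed

\end{document}
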